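\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qtn}{Problems}
\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ce}{\mathfrak c}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\el}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cz}{\mathcal Z}
\newcommand{\md}{/\!\!/}
\newcommand{\ev}{\operatorname{ev}}
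\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\sat}{\mathsf{Sat}(\g,\g_0)}

\begin{document}
\title{Maximal commutative subalgebras for all $\BZ_2$-contractions and their quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ka$ be a $\BZ_2$-contraction of a semisimple Lie algebra. Panyushev and Yakimova proved that the singular set in $\ka^*$ has codimension at least $3$ exactly when the Satake diagram has no trivial nodes, and used this to construct maximal commutative subalgebras of $\cs(\ka)$. We remove the restriction on the diagram. The Frobenius semiradical of $\ka$ always has the codimension--$3$ property. For every regular $\xi\in\ka^*$, we find the unique maximal commutative subalgebra that contains the argument shift subalgebra $\cf_\xi$. It is always a polynomial algebra, even if the Poisson centre is not, and it always lifts to the enveloping algebra. We also determine exactly when $\cf_\xi$ itself is maximal.
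\end{abstract}
\maketitle

\section*{Introduction}

Let $\q$ be an algebraic Lie algebra over an algebraically closed field $\bbk$ of characteristic zero, and let $\cz(\q)$ be the centre of the Poisson algebra $\cs(\q)=\bbk[\q^*]$. A subalgebra is called \emph{commutative} if its elements Poisson-commute. Its transcendence degree is then at most $b(\q)=(\dim\q+\ind\q)/2$. For $\xi\in\q^*$, the coefficients in $t$ of the polynomials $f(\mu+t\xi)$, $f\in\cz(\q)$, generate a commutative subalgebra $\cf_\xi(\cz(\q))$ \cite{MF}. By \cite{PY08}, it is polynomial and maximal for every regular $\xi$ under two hypotheses. The first is that $\cz(\q)$ contains $\ind\q$ algebraically independent homogeneous elements whose degrees add up to $b(\q)$. The second is the \emph{codim--$3$ property}, $\codim\q^*_{sing}\ge3$.

A $\BZ_2$-grading $\g=\g_0\oplus\g_1$ of a semisimple Lie algebra determines the \emph{$\BZ_2$-contraction} $\ka=\g_0\ltimes\g_1$, in which $\g_1$ is an abelian ideal. Put $\cf_\xi=\cf_\xi(\cz(\ka))$. The main theorem of Panyushev and Yakimova \cite{PY14} says that $\ka$ has the codim--$3$ property if and only if the Satake diagram $\sat$ has no \emph{trivial} nodes, i.e., white nodes with no arrow and no black neighbour. They also treat diagrams without black nodes, by another method. For the remaining five families of pairs they leave the construction of a maximal commutative subalgebra open, and they ask whether $\cf_\xi$ lifts to $\cu(\ka)$. A further difficulty appeared later. The first hypothesis above holds for most indecomposable pairs \cite{P07b,Y14}, but Yakimova \cite{Y17} showed that $\cz(\ka)$ is not polynomial for the four \emph{bad} pairs
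\[
(E_6,F_4),\quad(E_7,E_6\dotplus\te_1),\quad(E_8,E_7\dotplus\fsl_2),\quad(E_6,\fso_{10}\dotplus\te_1).
\]

In this paper, we settle these questions for all symmetric pairs and all regular $\xi$. Let $\n$ be the ideal of $\g_0$ generated by a generic stabiliser for the action on $\g_1$, and $N$ the corresponding connected group. We show that $\tilde\ka=\n\ltimes\g_1$ always has the codim--$3$ property, and that $b(\tilde\ka)=b(\ka)$ (Theorem~\ref{thm:semi}). It coincides with $\ka$ exactly when there are no trivial nodes. Our main result, Theorem~\ref{thm:main}, concerns a chain
\[
\cf_\xi\subset\cL_\xi\subset\cm_\xi .
\]
Here $\cL_\xi$ is the limit of the shift subalgebras of $\g$ under the contraction, and $\cm_\xi$ is obtained by adjoining the $\xi$-shifts of $\bbk[\g_1]^N$. Both are polynomial algebras, and $\cm_\xi$ is the unique maximal commutative subalgebra containing $\cf_\xi$. The first inclusion is strict exactly when there is a bad summand, and the second exactly when there is a trivial node. In particular, $\cf_\xi$ is never maximal for $(E_6,F_4)$ and $(E_6,\fso_{10}\dotplus\te_1)$, although the codim--$3$ property holds. This corrects a consequence drawn in the arXiv version of \cite{PY14} from the polynomiality of $\cz(\ka)$, which was then expected in all cases. The codim--$3$ criterion itself is not affected. Finally, all three algebras lift to $\cu(\ka)$ (Theorem~\ref{thm:quant}), which solves Problem (1) of \cite[Sect.~5]{PY14}.

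Section~\ref{s1} collects preliminaries, and Section~\ref{s2} deals with $\tilde\ka$. In Section~\ref{s3}, we use simple singularities to show that one extra variable restores polynomiality for the bad pairs. Sections~\ref{s4} and~\ref{s5} contain the main theorem and its quantisation. Examples and open problems are given in Section~\ref{s6}.

\emph{Notation.} We write $\dotplus$ for the direct sum of Lie algebras and $\te_n$ for an $n$-dimensional toral algebra. Stabilisers are denoted by subscripts. The ring $R$ is the localisation of $\bbk[\tau]$ at $(\tau)$, and a bar means reduction modulo $\tau$.

\section{Preliminaries on commutative subalgebras and $\BZ_2$-contractions}\label{s1}

\subsection{Commutative subalgebras}
Suppose that $\ca\subset\cs(\q)$ is commutative and $\trdeg\ca=b(\q)$. Its algebraic closure in $\cs(\q)$ is commutative and contains every element that commutes with $\ca$. Hence this closure is the unique maximal commutative subalgebra containing $\ca$. It can be recognised by the following criterion.

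\begin{lm}[{\cite[Theorem~1.1]{PPY}}]\label{lm:closed}
Let $f_1,\dots,f_n$ be homogeneous polynomials on a positively graded vector space $E$. If their differentials are independent outside a subset of codimension $\ge2$, then $\bbk[f_1,\dots,f_n]$ is algebraically closed in $\bbk[E]$.
\end{lm}

The reference treats the standard grading. The general case follows on substituting $u^d+v^d$, with new variables $u,v$, for each coordinate of degree $d$.

Let $E$ have coordinates $z_k$ of degrees $e_k>0$, and fix $\zeta\in E$. Denote by $\mathbf E$ the affine space of polynomial curves $\gamma$ with $z_k(\gamma(t))=z_k(\zeta)t^{e_k}+(\text{lower terms})$. For $f$ homogeneous of degree $d$, define $f^{(j)}\in\bbk[\mathbf E]$ by
\[
f(\gamma(t))=f(\zeta)t^d+\sum_{j=1}^d f^{(j)}(\gamma)\,t^{d-j}.
\]
For $E=\q^*$ and $\zeta=\xi$, these are the $\xi$-shifts of $f$. The shifts of the elements of a graded subalgebra $B$ generate an algebra $\cf_\xi(B)$. The next lemma is a weighted form of the pencil argument of Bolsinov \cite{Bol}.

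\begin{lm}\label{lm:curve}
Let $\Psi=(\Psi_1,\dots,\Psi_n)$ consist of homogeneous polynomials on $E$, and let $\mathfrak a$ be a space of polynomial vector fields of degree $0$ that annihilate $\Psi$. Let $\gamma\in\mathbf E$. Suppose that $d\Psi$ has rank $n$ at $\zeta$ and at all points $\gamma(t)$, and that the values of $\mathfrak a$ at $\zeta$ span $\ker d_\zeta\Psi$. Then the differentials of all $\Psi_i^{(j)}$, $1\le j\le\deg\Psi_i$, are independent at $\gamma$.
\end{lm}
\begin{proof}
Along the homogenised curve, $d\Psi$ is a surjection $\bigoplus_k\mathcal O(e_k)\to\bigoplus_i\mathcal O(\deg\Psi_i)$ of vector bundles on $\mathbb P^1$. The elements of $\mathfrak a$ give global sections of its kernel $\mathcal T$ that span the fibre at $\infty$. So $\mathcal T$ is a sum of line bundles of non-negative degree, and $H^1(\mathcal T(-1))=0$. Therefore the map
\[
\textstyle\bigoplus_kH^0(\mathcal O(e_k-1))\to\bigoplus_iH^0(\mathcal O(\deg\Psi_i-1))
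\]
is onto. This map is the differential of $(\Psi_i^{(j)})$ at $\gamma$.
\end{proof}

\subsection{$\BZ_2$-contractions}
Let $\sigma$ be the involution defining the grading, $G$ the adjoint group of $\g$, and $G_0$ the connected subgroup with Lie algebra $\g_0$. We identify $\ka^*$ with $\g_0\oplus\g_1$ by the Killing form and write $\mu=(\mu_0,\mu_1)$. Let $\ce\subset\g_1$ be a Cartan subspace, $\rr$ its centraliser in $\g_0$, and $\te_0$ a Cartan subalgebra of $\rr$. Put $l=\rk\g$ and $r=\dim\ce$. The algebra $\bbk[\g_1]^{G_0}$ has free homogeneous generators $p_1,\dots,p_r$, and the quotient map is equidimensional \cite{KR}. We use the following facts.

$(\dagger_1)$ One has $\ind\ka=\trdeg\cz(\ka)=l$, $\codim\ka^*_{sing}\ge2$, and $b(\ka)=b(\g)=\dim\g_1+b(\rr)$ \cite{P07b}. Hence $\trdeg\cf_\xi=b(\ka)$ for every regular $\xi$ \cite{Bol}.

$(\dagger_2)$ Let $\mathfrak a\subset\g_0$ be a subalgebra and $(w,x)\in(\mathfrak a\ltimes\g_1)^*$. The stabiliser of $(w,x)$ has dimension $\codim_{\g_1}[\mathfrak a,x]+\dim(\mathfrak a_x)_{w'}$, where $w'=w|_{\mathfrak a_x}$ \cite[Prop.~5.5]{P07a}.

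$(\dagger_3)$ Let $\alpha$ be a trivial node, $\ce_\alpha=\ce\cap\ker\alpha$, and $x\in\ce_\alpha$ generic. Then $\g_x=\rr\dotplus\ce_\alpha\dotplus\fsl_2$. The last summand has a basis $k_\alpha\in\g_0$, $y_\pm\in\g_1$ with $[k_\alpha,y_\pm]=\pm y_\pm$, and $k_\alpha$ is proportional to $e_\alpha+\sigma(e_\alpha)$ for a root vector $e_\alpha$. For $z=x+y_+$, we have $\g_{0,z}=\rr$ and $\g_{1,z}=\ce_\alpha\oplus\bbk y_+$.

We need the theorem of Panyushev and Yakimova in the form given by its proof, which inspects the Luna strata of $\g_1\md G_0$.

\begin{thm}[{\cite[Theorem~4.1 and its proof]{PY14}}]\label{thm:PY}
The irreducible components of $\ka^*_{sing}$ of codimension $2$ are the sets $D_\alpha=\g_0\times\overline{G_0\ce_\alpha}$, where $\alpha$ is a trivial node.
\end{thm}

All our constructions are compatible with direct sums. In the proofs, $(\g,\g_0)$ is therefore assumed to be indecomposable.

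\section{The Frobenius semiradical of a $\BZ_2$-contraction}\label{s2}

The \emph{Frobenius semiradical} of $\q$ is the sum of the stabilisers of all regular points of $\q^*$ \cite{Ooms}. Recall that $\n$ is the ideal of $\g_0$ generated by $\rr$ and that $\tilde\ka=\n\ltimes\g_1$. Put $q=\dim\g_0/\n$.

\begin{thm}\label{thm:semi}
The Frobenius semiradical of $\ka$ is $\tilde\ka$. It has the codim--$3$ property, and $b(\tilde\ka)=b(\ka)$. It equals $\ka$ if and only if\/ $\sat$ has no trivial nodes.
\end{thm}

For a pair of maximal rank, $\n=0$. The other indecomposable pairs with a trivial node are listed in Table~\ref{tab}, cf.\ \cite{PY14}.

\begin{table}[ht]
\small
\begin{tabular}{lllcll}
&$(\g,\g_0)$&$\n$&$q$&$\deg p_i$&$\deg h_i$\\\hline
1)&$(\fso_{n+r},\fso_n\dotplus\fso_r)$, $2\le r\le n{-}2$&$\fso_n$&$\binom r2$&$2,4,\dots,2r$&$2$ ($r+q$ times)\\
2)&$(\fsl_{2r},\fsl_r\dotplus\fsl_r\dotplus\te_1)$, $r\ge2$&$\fsl_r\dotplus\fsl_r$&1&$2,4,\dots,2r$&$2,4,\dots,2r{-}2,r,r$\\
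3)&$(\fso_{4r},\mathfrak{gl}_{2r})$, $r\ge2$&$\fsl_{2r}$&1&$2,4,\dots,2r$&$2,4,\dots,2r{-}2,r,r$\\
4)&$(E_7,E_6\dotplus\te_1)$&$E_6$&1&$2,4,6$&$2,4,3,3$\\
5)&$(E_6,\fsl_6\dotplus\fsl_2)$&$\fsl_6$&3&$2,6,8,12$&$2,4,4,4,4,4,6$\\
6)&$(E_7,\fso_{12}\dotplus\fsl_2)$&$\fso_{12}$&3&$2,6,8,12$&$2,4,4,4,4,4,6$\\
7)&$(E_8,E_7\dotplus\fsl_2)$&$E_7$&3&$2,6,8,12$&$2,4,4,4,4,4,6$\\\hline
\end{tabular}
\smallskip
\caption{The pairs with a trivial node that are not of maximal rank.}\label{tab}
\end{table}

The last column gives the degrees of free generators of the invariants of the listed ideal in $\g_1$. In item 1), these are the entries of the Gram matrix of $r$ vectors in $\bbk^n$. In item 2), they are $\operatorname{tr}((XY)^i)$ for $i<r$, $\det X$, and $\det Y$. The other representations are in Schwarz's list of coregular representations \cite{Sch}. In each case there are $r+q$ generators. Comparing dimensions of generic orbits, we see that the listed ideal contains $\rr$. Since $\rr$ projects non-trivially to each of its simple summands, it is indeed $\n$.

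\begin{lm}\label{lm:N}
\textup{(i)} If there are no trivial nodes, then $\n=\g_0$. If $\alpha$ is trivial, then $k_\alpha\notin\n$.

\textup{(ii)} The algebra $\bbk[\g_1]^N$ has free homogeneous generators $h_1,\dots,h_{r+q}$, and $\sum\deg h_i=\sum\deg p_i$.
\end{lm}
\begin{proof}
Induction on the height of restricted roots shows that $\g_0$ is generated by $\rr$ and the vectors $e_\beta+\sigma(e_\beta)$, where $\beta$ runs over the white nodes. If $\beta$ is not trivial, then $\beta|_{\te_0}\ne0$, and the vector lies in $[\te_0,\g_0]\subset\n$. So $\g_0/\n$ is generated by the images of the $k_\alpha$, which gives the first claim.

The second claim is clear for pairs of maximal rank. In Table~\ref{tab}, the trivial nodes form a connected diagram of type $A$, so the lines $\bbk k_\alpha$ are $G_0$-conjugate. As $\n\ne\g_0$, none of them lies in $\n$.

Part (ii) is obvious if $\n=\g_0$. For maximal rank, it is the equality $\sum\deg p_i=b(\g)=\dim\g_1$. In the other cases, it is read off from the table.
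\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
A generic point of $\ka^*$ is conjugate to $(w,x)$ with $w\in\rr$ and $x\in\ce$ regular, and the stabiliser of this point is $\rr_w\oplus\ce$. By continuity, all regular stabilisers lie in the ideal $\tilde\ka$. Their sum is an ideal containing $\rr$ and $\ce$, so it is $\tilde\ka$. By $(\dagger_2)$, $\ind\tilde\ka=(r+q)+(l-r)=l+q$, whence $b(\tilde\ka)=b(\ka)$.

Restriction to a subspace of codimension $q$ raises the corank of a skew form by at most $q$. Thus the preimage of $\tilde\ka^*_{sing}$ in $\ka^*$ lies in $\ka^*_{sing}$. For $x$ as in $(\dagger_3)$, Lemma~\ref{lm:N} gives $\n_x=\rr$. By $(\dagger_2)$, the point $(w,x)\in D_\alpha$ then restricts to a regular point of $\tilde\ka^*$ whenever $w\in\rr$ is regular. So the preimage contains no $D_\alpha$, and Theorem~\ref{thm:PY} gives the codim--$3$ property. The last assertion is Lemma~\ref{lm:N}(i).
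\end{proof}

\section{Good generating systems with an extra variable}\label{s3}

Let $\g_\tau$ be the Lie algebra over $R$ obtained from $\g$ by multiplying the bracket $\g_1\times\g_1\to\g_0$ by $\tau$. Its reduction is $\ka$. Let $\cz_\tau\subset\bbk(\tau)[\ka^*]$ be the centre for the corresponding Poisson bracket $\{\ ,\ \}_\tau$. Put $s=\sqrt\tau$. Over $\bbk(s)$, the algebra $\g_\tau$ is isomorphic to $\g$, and the centre is spanned by the polynomials $H(s\mu_0+\mu_1)$ with $H\in\bbk[\g]^G$.

An indecomposable pair that is not bad is called \emph{good}. Such a pair has a good generating system consisting of $\sigma$-eigenvectors, see \cite{P07b,Y14} and \cite[Sect.~3]{PY21}. This means that there are free homogeneous generators $Q_1,\dots,Q_l$ of $\bbk[\g]^G$ and integers $v_i\ge0$ with $\sum v_i=b(\rr)$ such that
\[
\Phi_i:=s^{-v_i}Q_i(s\mu_0+\mu_1)\in\bbk[\tau,\mu].
\]
The bad pairs have the following substitute.

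\begin{prop}\label{prop:ggs}
Let $(\g,\g_0)$ be bad. There are a homogeneous $p\in\bbk[\g_1]^{G_0}$ of degree $m$, free homogeneous generators $Q_1,\dots,Q_{l+1}$ of\/ $\bbk[\g]^G[P]$, where $\deg P=m$, and integers $v_i\ge0$ with $\sum v_i=b(\rr)+2$ such that
\[
\Phi_i:=s^{-v_i}Q_i\bigl(s\mu_0+\mu_1,\ p(\mu_1)+\tau\rho\bigr)\in\bbk[\tau,\mu,\rho].
\]
Moreover,

\textup{(a)} $\deg Q_i>m$ whenever $v_i>0$;

\textup{(b)} two of the generators with $v_i=0$ are scalar multiples of derivatives $\partial_PQ_j$ with $v_j>0$.
\end{prop}
\begin{proof}
We use the Brieskorn--Slodowy theorem \cite[\S\S6.5, 8.7]{Slo}. For a simple algebra $\g$ of type $ADE$, the subregular Slodowy slice $\mathsf S\to\g\md G$ is the graded semi-universal deformation of the simple singularity of that type. The singular points of the fibre over a semisimple element $x$ correspond to the simple ideals of $\g_x$ and have their types.

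Thus there are basic invariants $H_d$ of degree $d$ such that $\mathsf S$ is given by $Z^2=f$, where $f=X^3+XA(Y)+B(Y)$ and
\[
\begin{array}{lll}
E_6:&A=H_2Y^2+H_5Y+H_8,&B=Y^4+H_6Y^2+H_9Y+H_{12};\\
E_7:&A=Y^3+H_8Y+H_{12},&B=H_2Y^4+H_6Y^3+H_{10}Y^2+H_{14}Y+H_{18};\\
E_8:&A=H_2Y^3+H_8Y^2+H_{14}Y+H_{20},&B=Y^5+H_{12}Y^3+H_{18}Y^2+H_{24}Y+H_{30}.
\end{array}
\]
The degrees of $(X,Y)$ are $(4,3)$, $(6,4)$, and $(10,6)$, respectively.

Take a generic $x\in\ce$ and put $\el=\g_x=\rr\dotplus\ce$. The algebra $\el'=[\el,\el]$ is of type $A_3$ for $(E_6,\fso_{10}\dotplus\te_1)$, and of type $D_4$ for the other three pairs. The fibre over $x$ has one singular point $(X_0,Y_0,0)$. It is conjugate to $x+n$ with $n$ subregular nilpotent in $\el'$. The functions $X_0,Y_0$ of $x$ are rational. They are also integral over $\bbk[\ce]$, because the critical locus of $\mathsf S$ is finite over $\g\md G$. Hence they are homogeneous polynomials. They are invariant under the little Weyl group, so we regard them as elements of $\bbk[\g_1]^{G_0}$.

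Fix $\mu_0\in\g_0$. Pulling $\mathsf S$ back along the image of $x+s\mu_0$ in $\g\md G$ gives a threefold $\mathsf Y$. The formal curve $x+s\mu_0$ is conjugate to a curve in $\el$ through $x$. Along the latter, a basic invariant $f_d$ of $\el'$ of degree $d$ is $O(s^d)$. Let $\mathsf S'$ be the subregular slice of $\el'$ through $n$, and $\z(\el)$ the centre of $\el$. The maps $G\times\mathsf S\to\g$ and $G\times\z(\el)\times\mathsf S'\to\g$ are smooth at the relevant points over $x+n$, and the quotient of $\el$ is \'etale over $\g\md G$ at $x$. So, at $(X_0,Y_0,0)$ and up to smooth factors, $\mathsf Y$ is formally isomorphic to the pull-back of $\mathsf S'$, which is
\begin{align}
Z^2&=X^3+XY^2+f_2Y^2+f_4X+f_4'Y+f_6&&\text{for }D_4,\label{eq:D4}\\
Z^2&=X^2+Y^4+f_2Y^2+f_3Y+f_4&&\text{for }A_3.\label{eq:A3}
\end{align}
In particular, $\mathsf Y$ is singular at this point, and the quadratic parts of the two equations have equal rank.

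\emph{The $D_4$-case.} Here $b(\rr)=16$, and $-\sigma$ acts trivially on $\g\md G$. So the curve in $\g\md G$ and its \'etale lift depend only on $\tau=s^2$, which we take as the parameter in the above argument. Then $f_d=O(\tau^{d/2})$, and the quadratic part of \eqref{eq:D4} has rank $1$. Hence $f(X_0+X,Y_0+Y)$ has order $\ge3$ in $(X,Y,\tau)$. The coefficient of $X^2$ gives $X_0=0$.

Put $p=Y_0$. Then $A(p+Y)$ has order $\ge2$ and $B(p+Y)$ has order $\ge3$ in $(Y,\tau)$. Write $A(P+Y)=\sum A_iY^i$ and $B(P+Y)=\sum B_iY^i$. We take for the $Q_i$ the non-constant coefficients. They freely generate $\bbk[\g]^G[P]$, since there are $l+1$ of them and one is a multiple of $P$. Assign the exponents $4,2$ to $A_0,A_1$, the exponents $6,4,2$ to $B_0,B_1,B_2$, and $0$ to the others. Their sum is $18$. The required divisibility holds for generic $\mu_1\in\ce$, hence everywhere by $G_0$-invariance. Part (a) is seen from the degrees, and (b) holds because $\partial_PA_1=2A_2$ and $\partial_PB_2=3B_3$.

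\emph{The $A_3$-case.} Here $b(\rr)=10$ and $\sigma$ is inner. So $H_d(s\mu_0+\mu_1)$ has the parity of $d$ as a function of $s$, and $f$ is invariant under $(Y,s)\mapsto(-Y,-s)$. Since the singular point is unique, $Y_0=0$. Put $p=X_0$. Then $p(x)\ne0$, for otherwise the singularity would be of type $A_2$ or have a quadratic part of rank $1$.

The quadratic part of $f(p+X,Y)$ in $(X,Y,s)$ is $3pX^2$ plus a form in $Y,s$. By \eqref{eq:A3} it has rank $1$, so this form is zero. Together with parity, this shows that all monomials $X^aY^bs^c$ in $f(p+X,Y)$ satisfy $2a+b+c\ge4$. We take for the $Q_i$ the non-constant coefficients of $f(P+X,Y)$:
\[
3P,\quad H_2,\quad H_5,\quad H_6+H_2P,\quad H_8+3P^2,\quad H_9+H_5P,\quad H_{12}+H_8P+P^3.
\]
Their exponents are $0,0,1,2,2,3,4$, with sum $12$. Parts (a) and (b) are evident.
\end{proof}

For a bad pair, put $E=\ka^*\times\bbk$, where the last coordinate is $\rho$ and has degree $m$, and identify $P$ with $p+\tau\rho$. For a good pair, put $E=\ka^*$ and $m=0$, and omit everything that involves $p$, $P$, or $\rho$. In both cases $\cz_\tau[P]=\bbk(\tau)[\Phi_i]$. With $d_i=\deg\Phi_i$, we have $\sum d_i=b(\ka)+m$.

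For $y\in\ka$, define a vector field on $E$ by
\[
\theta_y=\{y,\cdot\}_\tau-\tau^{-1}\{y,p\}_\tau\,\partial_\rho .
\]
It has degree $0$ and annihilates $\cz_\tau[P]$. It is regular at $\tau=0$, because $p\in\cz(\ka)$. The fields $\bar\theta_y$ lift the coadjoint action of $\ka$ and commute with $\partial_\rho$.

\begin{prop}\label{prop:kostant}
\textup{(i)} At any point of $E$ over $\eta\in\ka^*_{reg}$, the differentials $d\bar\Phi_i$ are independent. Their common kernel consists of the values of the $\bar\theta_y$, and it projects isomorphically onto $\ka{\cdot}\eta$.

\textup{(ii)} The algebra of polynomials annihilated by all $\bar\theta_y$ is $\bbk[\bar\Phi_i]$. It is stable under $\partial_\rho$, and $\cz(\ka)=\bbk[\bar\Phi_i]\cap\cs(\ka)$. The $\bar\Phi_i$ with $v_i=0$ freely generate $\bbk[\g_1]^{G_0}$.
\end{prop}
\begin{proof}
We follow the method of \cite{Y14}. Let $\omega_\tau$ be the $l$-form obtained by contracting a volume form on $\ka^*$ with the $\frac12(\dim\g-l)$-th exterior power of the Poisson tensor of $\g_\tau$. The form $\omega_0$ vanishes exactly on $\ka^*_{sing}$, and $\omega_0\wedge dp=0$. Kostant's regularity criterion says that $\omega_1$ is a non-zero multiple of the product of the differentials of basic invariants of $\g$ \cite[Sect.~2]{Y14}.

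The substitution $\mu\mapsto s\mu_0+\mu_1$ turns this product into a multiple of $s^{b(\g)-\dim\g_1}\omega_\tau=s^{b(\rr)}\omega_\tau$. Up to a non-zero scalar, $\bigwedge d\Phi_i$ therefore equals $\omega_\tau$ for a good pair and
\[
\tau^{-1}\omega_\tau\wedge(dp+\tau\,d\rho)=\omega_\tau\wedge d\rho+\tau^{-1}\omega_\tau\wedge dp
\]
for a bad pair. The last term is regular at $\tau=0$ and does not involve $d\rho$. So the $d\bar\Phi_i$ are independent over $\ka^*_{reg}$. Their kernel has dimension $\dim\ka-l$ and contains the values of the $\bar\theta_y$. These project onto $\ka{\cdot}\eta$, which has the same dimension. This proves (i).

By (i), a polynomial annihilated by all $\bar\theta_y$ is algebraic over $\bbk[\bar\Phi_i]$, so it lies there by Lemma~\ref{lm:closed}. Finally, $\bar\Phi_i$ is homogeneous of degree $v_i$ for the grading in which $\mu_1,\mu_0,\rho$ have degrees $0,1,2$. Taking the part of degree $0$ gives the last assertion.
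\end{proof}

From now on, $p_1,\dots,p_r$ are the $\bar\Phi_i$ with $v_i=0$.

\section{Maximal commutative subalgebras}\label{s4}

For $\xi\in\ka^*_{reg}$, let $\cL_\xi\subset\cs(\ka)$ be the reduction of $\cf_\xi(\cz_\tau)\cap R[\ka^*]$. In each degree, it is the limit of the shift subalgebras of $\g_\tau$ as $\tau\to0$. (Limits with varying $\xi$ and fixed bracket go back to Vinberg \cite{Vin}.) Let $\cm_\xi$ be the algebra generated by $\cL_\xi$ and $\cf_\xi(\bbk[\g_1]^N)$.

\begin{thm}\label{thm:main}
Let $(\g,\g_0)$ be any symmetric pair, and let $\xi\in\ka^*_{reg}$.

\textup{(i)} The algebra $\cL_\xi$ is polynomial and contains $\cf_\xi$. Its free generators have degrees $1,2,\dots,d$, where $d$ runs over the degrees of the basic invariants of $\g$.

\textup{(ii)} The algebra $\cm_\xi$ is polynomial, of Krull dimension $b(\ka)$. It is the unique maximal commutative subalgebra of $\cs(\ka)$ that contains $\cf_\xi$.

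\textup{(iii)} We have $\cf_\xi=\cL_\xi$ if and only if $(\g,\g_0)$ has no bad summand. We have $\cL_\xi=\cm_\xi$ if and only if\/ $\sat$ has no trivial nodes.
\end{thm}

\begin{cl}
The algebra $\cf_\xi$ is maximal for one, or equivalently for every, $\xi\in\ka^*_{reg}$ if and only if\/ $\sat$ has no trivial nodes and neither $(E_6,F_4)$ nor $(E_6,\fso_{10}\dotplus\te_1)$ is a summand.
\end{cl}

The proof rests on the fact that replacing the $p_i$ by the $h_i$ removes the components $D_\alpha$ from the degeneracy locus. Let $\Psi$ consist of $h_1,\dots,h_{r+q}$ and the $\bar\Phi_i$ with $v_i>0$.

\begin{lm}\label{lm:Psi}
There is a closed subset $\Sigma\subset\ka^*_{sing}$, of codimension $\ge3$ in $\ka^*$, such that $d\Psi$ has full rank at all points of $E$ over $\ka^*\setminus\Sigma$. Over $\ka^*_{reg}$, its kernel consists of the values of the $\bar\theta_y$ with $y\in\tilde\ka$.
\end{lm}
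\begin{proof}
The algebra $\bbk[\Psi]=\bbk[h_i,\bar\Phi_i]$ is stable under $\partial_\rho$. So the degeneracy locus of $\Psi$ is the preimage of a closed subset $\Sigma\subset\ka^*$.

Put $\omega_h=\bigwedge dh_i$ and $\omega_p=\bigwedge dp_i$. Choose $y_1,\dots,y_q\in\g_0$ that give a basis of $\g_0/\n$, and regard them as vector fields on $\g_1$. We claim that
\begin{equation}\label{eq:contr}
\iota(y_1)\cdots\iota(y_q)\,\omega_h=\lambda\,\omega_p\qquad\text{with }\lambda\in\bbk^\times.
\end{equation}
At a generic $x\in\ce$, we have $\g_{0,x}\subset\n$. So both sides are volume elements of the annihilator of $[\g_0,x]$, and \eqref{eq:contr} holds with a non-zero rational function $\lambda$. By Proposition~\ref{prop:kostant} and $(\dagger_1)$, $\omega_p$ does not vanish on a divisor. Hence $\lambda$ is a polynomial, and its degree is $0$ by Lemma~\ref{lm:N}(ii).

Let $\eta$ be regular. Then $\omega_p(\eta_1)\ne0$, so the vectors $dh([y_j,\eta_1])\in\bbk^{r+q}$ are independent by \eqref{eq:contr}. By Proposition~\ref{prop:kostant}(i), $\ker d\Psi$ has codimension $q$ in $\ker d\bar\Phi$ and is as stated. In particular, $\Sigma\subset\ka^*_{sing}$. In view of Theorem~\ref{thm:PY}, it remains to find a point of $D_\alpha$ outside $\Sigma$.

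Let $x$ and $z$ be as in $(\dagger_3)$, and let $w\in\rr$ be regular. By $(\dagger_2)$, the point $\eta=(w,z)$ is regular, with $\ka_\eta=\rr_w\oplus\g_{1,z}$. Let $L\subset E$ be the subspace spanned by $\rr$ and the $\rho$-axis. A combination of the $d\bar\Phi_i$ at $(\eta,0)$ that vanishes on $L$ lies in $\ka_\eta$, hence in the $r$-dimensional space $\g_{1,z}$. The $r$ differentials $dp_i$ do vanish on $L$. So the $d\bar\Phi_i$ with $v_i>0$ are independent on $L$.

The one-dimensional torus in $G_0$ with Lie algebra $\bbk k_\alpha$ fixes $L$ and $x$, and it rescales $y_+$. Hence $\bar\Phi_i(\,\cdot+z)=\bar\Phi_i(\,\cdot+x)$ on $L$, and the same independence holds at $(w,x,0)$. Since the $dh_i$ vanish on $L$, we only need to show that $\omega_h(x)\ne0$.

The gradients of the $p_i$ at $z$ form a basis of $\ce_\alpha\oplus\bbk y_+$. Applying the torus, we get $\omega_p(x+ay_+)=a\,\omega_p(z)$ for $a\in\bbk^\times$. By Lemma~\ref{lm:N}(i), we may take $y_q=k_\alpha$, whose value at $x+ay_+$ is $ay_+$. Evaluate \eqref{eq:contr} at $x+ay_+$, divide by $a$, and set $a=0$. The right-hand side is $\lambda\,\omega_p(z)\ne0$, so $\omega_h(x)\ne0$.
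\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Generators.} We use the notation of Lemma~\ref{lm:curve} with $\zeta=(\xi,0)$. The points of $\mathbf E$ are the curves $(\mu+t\xi,\sum_{j=1}^m\rho^{(j)}t^{m-j})$. There are $b(\ka)+m$ functions $\Phi_i^{(j)}$, and $\Phi_i^{(j)}$ has degree $j$.

For a bad pair, Proposition~\ref{prop:kostant}(i) provides an index $i_0$ such that $\kappa:=\partial_\rho\Phi_{i_0}(\zeta)$ is invertible in $R$. Then $v_{i_0}>0$ and $d_{i_0}>m$. For $1\le j\le m$, we have
\begin{equation}\label{eq:gauge}
\Phi_{i_0}^{(j)}=\kappa\rho^{(j)}+(\text{a polynomial in }\mu,\rho^{(1)},\dots,\rho^{(j-1)}).
\end{equation}
So the equations $\Phi_{i_0}^{(1)}=\dots=\Phi_{i_0}^{(m)}=0$ express the $\rho^{(j)}$ as elements of $R[\ka^*]$. Substituting them into the remaining $\Phi_i^{(j)}$ gives $b(\ka)$ polynomials $F_i^{(j)}\in R[\ka^*]$. For a good pair, $F_i^{(j)}=\Phi_i^{(j)}$.

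These polynomials generate $\cf_\xi(\cz_\tau)$ over $\bbk(\tau)$. Indeed, each $\Phi_i^{(j)}$ is a polynomial over $\cf_\xi(\cz_\tau)$ in the $P^{(k)}=p^{(k)}+\tau\rho^{(k)}$. Solving our equations successively puts the $P^{(k)}$, and hence the $F_i^{(j)}$, in $\cf_\xi(\cz_\tau)$. Conversely, every element of $\cz_\tau$ is a polynomial in the $\Phi_i$, so its shifts are polynomials in the $F_i^{(j)}$. In the same way, Proposition~\ref{prop:kostant}(ii) gives $\cf_\xi\subset\bbk[\bar F_i^{(j)}]$.

\emph{Part} (i). Let $\mu\notin\ka^*_{sing}+\bbk\xi$. Such points exist by $(\dagger_1)$. Lemma~\ref{lm:curve}, applied to $\bar\Phi$ and the fields $\bar\theta_y$, shows that the $d\bar\Phi_i^{(j)}$ are independent at all points of $\mathbf E$ over $\mu$. The graph of the substitution is cut out by $m$ of these functions. So the $d\bar F_i^{(j)}$ are independent at $\mu$, and the $\bar F_i^{(j)}$ are algebraically independent. It follows that $\cf_\xi(\cz_\tau)\cap R[\ka^*]=R[F_i^{(j)}]$ and $\cL_\xi=\bbk[\bar F_i^{(j)}]$. The degrees are as stated, since the $d_i$ are $m$ and the degrees of the basic invariants of $\g$.

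\emph{Part} (ii). The $\bar F_i^{(j)}$ with $v_i=0$ are the shifts of $p_1,\dots,p_r$. Hence $\cm_\xi$ is generated by
\begin{equation}\label{eq:gens}
h_i^{(j)}\qquad\text{and}\qquad\bar F_i^{(j)}\ \text{ with }v_i>0.
\end{equation}
By Lemma~\ref{lm:N}(ii), there are $b(\ka)$ of these. Repeat the preceding argument with $\Psi$ and the fields $\bar\theta_y$, $y\in\tilde\ka$. By Lemma~\ref{lm:Psi}, the differentials of \eqref{eq:gens} are independent outside $\Sigma+\bbk\xi$, a set of codimension $\ge2$. This property also passes to direct sums of pairs. By Lemma~\ref{lm:closed}, $\cm_\xi$ is a polynomial algebra that is algebraically closed in $\cs(\ka)$. As $\trdeg\cf_\xi=b(\ka)$, it is the algebraic closure of $\cf_\xi$.

\emph{Part} (iii). The components of degree $1$ in $\cL_\xi$ and $\cm_\xi$ have dimensions $l$ and $l+q$. Together with Lemma~\ref{lm:N}(i), this gives the second equivalence. For a good pair, $\cz(\ka)=\bbk[\bar\Phi_i]$, so $\cf_\xi=\cL_\xi$.

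Let the pair be bad. Define a tangent vector $\ell$ at the origin of $\operatorname{Spec}\cL_\xi$ by
\[
\ell(\bar F_i^{(m+1)})=\partial_\rho\bar\Phi_i(\zeta)\ \text{ for }d_i>m,\qquad\ell=0\text{ on the other generators}.
\]
It is non-zero because of the index $i_0$. Take a homogeneous $F=\Theta(\bar\Phi)\in\cz(\ka)$, where $\Theta$ is a polynomial. Clearly $\ell(F^{(j)})=0$ for $j\ne m+1$. If $d_i\le m$, then $\partial_\rho\bar\Phi_i=0$ by Proposition~\ref{prop:ggs}(a). Therefore
\[
\ell(F^{(m+1)})=\sum_i\partial_i\Theta(\bar\Phi(\zeta))\,\partial_\rho\bar\Phi_i(\zeta)=\partial_\rho F(\zeta)=0 .
\]
So $\ell$ annihilates $\cf_\xi$, and $\cf_\xi\ne\cL_\xi$.
\end{proof}

\section{Quantisation}\label{s5}

\begin{thm}\label{thm:quant}
For any symmetric pair and any $\xi\in\ka^*_{reg}$, there is an algebra embedding $\varpi:\cm_\xi\to\cu(\ka)$ such that $\varpi(F)$ has symbol $F$ for each homogeneous $F\ne0$. Its image is a maximal commutative subalgebra of $\cu(\ka)$, and $\operatorname{gr}\varpi(\cf_\xi)=\cf_\xi$.
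\end{thm}

We contract the Feigin--Frenkel centre and then apply the evaluation map of Rybnikov \cite{Ryb} and Feigin--Frenkel--Toledano Laredo \cite{FFT}. The idea of comparing a degenerate centre with invariants of jets was used for centralisers by Arakawa and Premet \cite{AP}, and the computation of these invariants follows Ra\"is and Tauvel \cite{RT}. Explicit central elements for Takiff algebras, which correspond to the pairs $(\mathfrak h\dotplus\mathfrak h,\mathfrak h)$, were studied by Molev \cite{Mol}.

\subsection{The Feigin--Frenkel centre}
Let $\mathbb V$ be the enveloping algebra of $u^{-1}\g_\tau[u^{-1}]$ over $R$. It is graded by \emph{weight}, with $y[-j]=yu^{-j}$ of weight $j$. It is also filtered by PBW \emph{degree}, and the degree of an element does not exceed its weight. The derivation $T$ is given by $Ty[-j]=jy[-j-1]$. We identify $y[-1]$ with $y$, and $\operatorname{gr}\mathbb V$ with the ring $R[J\ka^*]$ of functions on the jet space.

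Regard $\mathbb V$ as the vacuum module at the critical level, i.e., for $-\frac12$ times the Killing form of $\g_\tau$. Put $\z=\mathbb V^{\g_\tau[u]}$. By the Feigin--Frenkel theorem \cite{FF}, $\z$ is a commutative $T$-stable subalgebra. Moreover, $\z[\tau^{-1}]$ is freely generated over $\bbk(\tau)$ by elements $T^k\hat H_i$ ($k\ge0$, $1\le i\le l$), where $\hat H_i$ has equal weight and degree and the symbols of the $\hat H_i$ freely generate $\cz_\tau$. The reduction $\z/\tau\z$ embeds in $\cu(u^{-1}\ka[u^{-1}])$, and the symbols of its elements are $\ka[u]$-invariant.

Let $I\subset\bbk[\g_1]^{G_0}$ be the image of $\bbk[\g]^G$ under restriction. Then
\begin{equation}\label{eq:top}
\text{every homogeneous element of $I$, viewed in $\cs(\g_1[-1])$, lies in }\z/\tau\z .
\end{equation}
To see this, take an element of weight $d$ in the Feigin--Frenkel centre of $\g$ whose symbol is a given $H\in\bbk[\g]^G$ of degree $d$. Multiply each monomial with $k$ factors from $\g_1$ by $s^{d-k}$, and take the even part in $s$. The result lies in $\z$ and reduces to $H|_{\g_1}$.

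For a good pair, $I=\bbk[\g_1]^{G_0}$, and we put $\tilde\z=\z$.

Let the pair be bad. Then $\bbk[\g_1]^{G_0}=I[p]$. By Proposition~\ref{prop:ggs}(b), there are two distinct basic invariants $p',p''$ such that $p$ is a simple root of a polynomial over $I$ at each point where $p'$ or $p''$ is non-zero. At such points, the morphism $\g_1\md G_0\to\g\md G$ is unramified. It is well known to be finite and injective. So the conductor of $I\subset I[p]$ contains powers of $p'$ and $p''$. By \eqref{eq:top}, there are $\delta,\nu\in\z$, homogeneous in weight, such that $\bar\delta$ is a power of $p'$ and $\bar\nu=p\bar\delta$. Choose $\delta',\nu'$ similarly for $p''$.

Adjoin free variables $T^kP$, of weight $m+k$ and degree $m$. Braces will denote differential polynomials. Put
\[
\varrho=\tau^{-1}(P-\nu/\delta),\qquad\tilde\z=\z[\tau^{-1}]\{P\}\cap\z[\delta^{-1}]\{\varrho\}.
\]
Let $\delta_0,\nu_0$ be the symbols of $\delta,\nu$. We give $\varrho$ the degree $m$ and the symbol $\rho+\tau^{-1}(p-\nu_0/\delta_0)$, so that $P$ has the symbol $p+\tau\rho$. The symbol of $\varrho$ lies in $R[E][\delta_0^{-1}]$ and is annihilated by all $\theta_y$. Elements of $\tilde\z/\tau\tilde\z$ thus have symbols in $\bbk[JE][\bar\delta^{-1}]$.

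\begin{lm}\label{lm:lift}
For each $i$, there is $S_i\in\tilde\z$ of weight $d_i$ such that $\bar S_i$ has the symbol $\bar\Phi_i$.
\end{lm}
\begin{proof}
First we show that symbols of elements of $\tilde\z/\tau\tilde\z$ have no poles. Define $\varrho'$ using $\delta',\nu'$. Since $\nu\delta'-\nu'\delta\in\tau\z$, the difference $\varrho'-\varrho$ lies in $\z[(\delta\delta')^{-1}]$. It has degree $\le m$, and its part of degree $m$ is the difference of the symbols. As $\z/\tau\z$ is a domain, both choices give the same $\tilde\z$, with the same symbols. The polynomials $\bar\delta$ and $\bar\delta'$ are coprime, so these symbols lie in $\bbk[JE]$.

The symbols are invariant under the action of $\ka[u]$ on $JE$ that prolongs the fields $\bar\theta_y$. Consider jets of a fixed order $n$ lying over $\ka^*_{reg}$. Both the action map and the Jacobian matrix of the $T^k\bar\Phi_i$, $k\le n$, are block triangular, with diagonal blocks described by Proposition~\ref{prop:kostant}(i). So the Jacobian matrix has full rank, and its kernel is spanned by the action. By Lemma~\ref{lm:closed}, the algebra of invariants is $\bbk[T^k\bar\Phi_i]$.

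The part of $\tilde\z$ of a given weight is a finitely generated $R$-module, because the powers of $\delta$ in the denominators are bounded. Its rank is the dimension of the corresponding part of $\z[\tau^{-1}]\{P\}$. This algebra has free generators of the same weights as $\bbk[T^k\bar\Phi_i]$. Comparing dimensions, we see that every homogeneous element of $\bbk[T^k\bar\Phi_i]$ is a symbol.
\end{proof}

The symbol of $S_i$ itself lies in $\cz_\tau[P]\cap R[E]$ and reduces to $\bar\Phi_i$. We use it in place of $\Phi_i$ from now on. This does not change the $\bar F_i^{(j)}$.

\subsection{Proof of Theorem~\ref{thm:quant}}
Define a homomorphism $\ev:\mathbb V\to\cu(\g_\tau)[t]$ by $y[-1]\mapsto y+t\xi(y)$ and $y[-j]\mapsto y$ for $j\ge2$. If $a$ has weight $n$, then $\ev(a)=\sum_ja^{(j)}t^{n-j}$ with $\deg a^{(j)}\le j$, and
\begin{equation}\label{eq:T}
\ev(Ta)=(n-t\partial_t)\ev(a).
\end{equation}
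So each $a^{(j)}$ is a linear combination of the elements $\ev(T^ka)|_{t=1}$. Hence all coefficients of $\ev(\z)$ lie in the commutative algebra
\[
\ca=\cu(\g_\tau)\cap\ev(\z[\tau^{-1}])|_{t=1}.
\]
Its reduction $\bar\ca$ is a commutative subalgebra of $\cu(\ka)$. We claim that $\bar\ca$ contains $C:=\cf_\xi(\bbk[\g_1]^{G_0})$ and an element with symbol $\bar F_i^{(j)}$ for all $i,j$. For a good pair, this follows from \eqref{eq:top}, the required elements being the reductions of the $S_i^{(j)}$.

For a bad pair, introduce variables $P^{(j)}$ of degree $j$ and put $\ev(P)=p(\xi_1)t^m+\sum_{j=1}^mP^{(j)}t^{m-j}$. Extend $\ev$ to all $T^kP$ by \eqref{eq:T}. Then $S_i^{(j)}$ is a polynomial in the $P^{(k)}$ over $\ca[\tau^{-1}]$. It has degree $\le j$, and its part of degree $j$ is $\Phi_i^{(j)}$.

Let $\ca'$ be the localisation of $\ca$ at the prime ideal $\tau\ca$, so that $\ca'\cap\ca[\tau^{-1}]=\ca$. The power series $\ev(\nu)/\ev(\delta)$ lies in $\ca'[[t]]$ and reduces to $p(\mu_1+t\xi_1)$. Let $\pi_j$ be its coefficient of $t^{m-j}$, and write $P^{(j)}=\pi_j+\tau\varrho^{(j)}$. Then all $\ev(T^k\varrho)$ have coefficients in $\ca'[\varrho^{(1)},\dots,\varrho^{(m)}]$. Since $S_i\in\tilde\z$, the $S_i^{(j)}$ lie in this ring too.

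Now solve the equations $S_{i_0}^{(1)}=\dots=S_{i_0}^{(m)}=0$. By \eqref{eq:gauge} and the bound on degrees, the system is triangular. It has diagonal entries $\kappa/\tau$ in the variables $P^{(j)}$ over $\ca[\tau^{-1}]$, and diagonal entries $\kappa$ in the variables $\varrho^{(j)}$ over $\ca'$. So its solution satisfies $P^{(j)}\in\ca[\tau^{-1}]$, $\deg P^{(j)}\le j$, and $\varrho^{(j)}\in\ca'$. After this substitution, all $P^{(j)}$ and $S_i^{(j)}$ lie in $\ca$, and $P^{(j)}$ reduces to $p^{(j)}$. Together with \eqref{eq:top}, this gives $C\subset\bar\ca$. The highest terms of our equations are the equations used in Section~\ref{s4}. Hence the remaining $S_i^{(j)}$ have the symbols $F_i^{(j)}$, and the claim is proved.

It remains to adjoin the elements $h=h_i^{(j)}\in\cs(\g_1)\subset\cu(\ka)$. Each of them is algebraic over $C$, because $C\subset\bbk[h_i^{(j)}]$ and both algebras have $\sum\deg p_i$ free generators. Suppose that $[h,a]\ne0$ for some $a\in\bar\ca$. The derivation $\operatorname{ad}h$ is locally nilpotent, since it lowers the degree in $\g_0$. Replacing $a$ by a suitable $(\operatorname{ad}h)^ka$, we obtain an element that commutes with $C$ and satisfies $[h,[h,a]]=0\ne[h,a]$. Let $\chi$ be a non-zero polynomial over $C$ of least degree with $\chi(h)=0$. Then $0=[\chi(h),a]=\chi'(h)[h,a]$, which is impossible in the domain $\cu(\ka)$.

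Thus the free generators \eqref{eq:gens} have pairwise commuting lifts, and these define $\varpi$. If an element commutes with $\varpi(\cm_\xi)$, then its symbol lies in $\cm_\xi$ by Theorem~\ref{thm:main}. Induction on the degree shows that the element lies in $\varpi(\cm_\xi)$. \qed

\section{Concluding remarks and open problems}\label{s6}

For a pair of maximal rank, $\cm_\xi=\cs(\g_1)$ for every regular $\xi$. In item 1) of Table~\ref{tab}, $\g_1$ is the space of $r\times n$ matrices $x$, and $\cm_\xi$ is obtained from $\cf_\xi$ by adjoining the entries of $xx^t$ and $x\xi_1^t+\xi_1x^t$. In items 2)--4), one adjoins the shifts of two semi-invariants of $\ka$. Shifts of a semi-invariant were used by Izosimov \cite{Iz} in a different situation, where the singular set has codimension one. The simple pairs with a trivial node are also those that occur in the Cayley correspondence for Higgs bundles \cite{Cay}.

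Proposition~\ref{prop:kostant} describes $\cz(\ka)$ for the bad pairs as the kernel of a linear nilpotent derivation of a polynomial ring. For example, for $(E_6,F_4)$ it is isomorphic to the algebra of joint covariants of a binary quadratic and a binary cubic.

We have not considered singular $\xi$, nor Problem (2) of \cite{PY14}, which concerns arbitrary maximal commutative subalgebras of maximal dimension.

\begin{qtn}
\textup{(1)} Find proofs of Lemma~\ref{lm:N}(ii) and Proposition~\ref{prop:ggs} that do not use the classification.

\textup{(2)} Does Theorem~\ref{thm:main}(i) extend to contractions associated with automorphisms of higher order?
\end{qtn}

\end{document}
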